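\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Hnd{{\mathcal{H}_\lambda(n,d)}}
\def\ee{{\mathrm{e}}}
\def\E{{\mathbb{E}}}
\def\Prob{{\mathbb{P}}}

\title{Asymptotic enumeration of sparse triple systems\\ with given degrees and codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Fix an integer $\lambda$. We count simple 3-uniform hypergraphs on $n$ vertices in which
every pair lies in $0$ or $\lambda$ edges and every vertex has $d$ neighbours. For large
$\lambda$ our estimates cover all $d=o(n)$ above a constant, and show a phase transition at
$d=n^\theta$, where $\theta=(\lambda+1)/(1+\binom{\lambda+2}{3})$. Below the transition a typical
hypergraph is built mostly from cliques of order $\lambda+2$. Above it, a typical hypergraph
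shatters into almost separate clusters of order about $d/p$, where $p=1-\ee^{-\lambda p/3}$.
Hence a uniformly random regular 2-complex is not a high-dimensional expander anywhere in this
range. Shattering is proved for every $\lambda\geq 4$ when $d\geq n^{1/3+\varepsilon}$.
\end{abstract}

\section{Introduction}\label{s:introduction}

A \emph{triple system} is a simple 3-uniform hypergraph. We call its members \emph{triples}
and keep the word \emph{edge} for graphs. The \emph{shadow} of a triple system $H$ is the graph
formed by the pairs which lie in some triple. The \emph{link} of a vertex $v$ is the graph
formed by the pairs $xy$ with $vxy\in H$.

Sparse hypergraphs with given vertex degrees were counted by Blinovsky and Greenhill~\cite{BG}.
In a typical hypergraph of that kind few triples share a pair, so the links are close to
matchings. To obtain a two-dimensional counterpart of a regular graph one must also prescribe
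the degrees of the pairs. We ask how many such objects there are, and whether almost all of them
are expanders, as almost all regular graphs are.

Let $\Hnd$ be the set of triple systems on $\{1,\ldots,n\}$ whose shadow is $d$-regular, and in
which every edge of the shadow lies in exactly $\lambda$ triples. Equivalently, these are the pure
2-dimensional simplicial complexes whose links are $\lambda$-regular graphs of order $d$. Put
\[ m=nd/2,\qquad \mu=\lambda/3,\qquad b=\binom{\lambda+2}{2}.\]
The shadow has $m$ edges and there are $\mu m$ triples. Call $(n,d)$ \emph{admissible} if $nd$
and $\lambda d$ are even and $3$ divides $\lambda nd$. These conditions are necessary, and only
admissible pairs are considered below.

For $\lambda\geq 4$ the equation
\[ p=1-\ee^{-\mu p}\]
has a unique root $p\in(0,1)$, namely the survival probability of a Poisson branching process
with mean $\lambda/3$. Define
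\[ X=\left(\frac{\ee\, n^{\lambda+1}}{\lambda!\, d}\right)^{1/b},\qquad
   Y=\frac{(\lambda^2d)^{\mu}\,p^{\mu-1}\,\ee^{-\mu(1+p)}}{\lambda!},\qquad
   \theta=\frac{\lambda+1}{1+\binom{\lambda+2}{3}},\]
and note that $Y/X=\Theta\bigl((d/n^\theta)^{\mu+1/b}\bigr)$. The enumeration result is as follows.

\begin{theorem}\label{main}
Let $\lambda\geq 10^6$ be a fixed integer. There is a constant $d_0$ such that, if $n\to\infty$
and $d_0\leq d=o(n)$, then
\[ |\Hnd|=\begin{cases}
   X^m\exp\bigl(o(m)+O(n\log n)\bigr) & \text{if $d/n^\theta\to 0$,}\\
   Y^m\exp\bigl(O(m)\bigr) & \text{if $d=\Theta(n^\theta)$,}\\
   Y^m\exp\bigl(o(m)\bigr) & \text{if $d/n^\theta\to\infty$.}
 \end{cases}\]
\end{theorem}

The two formulae come from very different hypergraphs. Say that $H\in\Hnd$ is \emph{shattered}
if there are disjoint vertex sets, each of order $(1+o(1))d/p$, such that all but $o(m)$ triples
lie inside one of these sets. We write a.a.s.\ for ``with probability tending to 1''.

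\begin{theorem}\label{structure}
Under the assumptions of Theorem~\ref{main}, choose $H\in\Hnd$ uniformly at random.
\begin{enumerate}
\item[\emph{(i)}] If $d/n^\theta\to0$ then a.a.s.\ all but $o(m)+O(n)$ triples of $H$ lie in
complete triple systems of order $\lambda+2$ contained in $H$.
\item[\emph{(ii)}] If $d/n^\theta\to\infty$ then a.a.s.\ $H$ is shattered.
\end{enumerate}
\end{theorem}

The large value of $\lambda$ is used only to locate the transition exactly. For smaller values we
use the following condition, in which $\varepsilon>0$ is fixed:
\begin{equation}\label{range}
 \lambda\geq 4\quad\text{and}\quad n^{\varepsilon+6/(\lambda^2-\lambda+6)}\leq d=o(n).
\end{equation}

\begin{theorem}\label{small}
If $\lambda$ is fixed and \eqref{range} holds then $|\Hnd|=Y^m\exp(o(m))$, and a uniformly
random element of $\Hnd$ is a.a.s.\ shattered.
\end{theorem}

A local spectral expander has connected links and an expanding shadow. In the first phase the
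links are disconnected, and in the second phase the shadow does not expand. The next statement
also covers the transition itself.

\begin{corollary}\label{expander}
Assume the conditions of Theorem~\ref{main} or of Theorem~\ref{small}, and fix $\eta>0$. The
proportion of $H\in\Hnd$ with both of the following properties tends to $0$: every link is
connected, and every partition of the vertices into two parts of order at least $n/3$ is crossed
by at least $\eta m$ edges of the shadow.
\end{corollary}

Unlike the formula of~\cite{BG}, our estimates do not have relative error $o(1)$. We do not treat
$\lambda\leq 3$, and we do not locate the transition for $4\leq\lambda<10^6$.
Corollary~\ref{expander} concerns the uniform distribution, and does not exclude other random
models of expanders.

\subsection{History}\label{s:history}

When only the vertex degrees are given, the sparse formula of~\cite{BG} has been followed by
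results for higher densities~\cite{KLW,GIMM}. The case $\lambda=1$ of our problem is that of
regular linear hypergraphs, which were counted in the sparse range in~\cite{BGlin}. The case
$d=n-1$ is that of designs. Linial and Luria~\cite{LL} gave an entropy upper bound for the number of
Steiner triple systems, and Keevash~\cite{Kee} determined the number of designs of fixed index
to the same precision as the last case of Theorem~\ref{main}. For $\lambda=2$, Dotterrer, Guth and
Kahle~\cite{DGK} bounded the number of triangulated surfaces. We know of no earlier enumeration
with $\lambda\geq4$ and a sparse shadow which is itself free to vary.

The closest earlier work is on graphs with many triangles. Collet and Eckmann~\cite{CE} bounded
their number. Van der Hoorn, Lippner and Mossel~\cite{HLM} showed that in a typical regular graph
of small degree with a positive fraction of the maximum number of triangles, almost all triangles
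lie in disjoint cliques or near-cliques. See~\cite{BK} for related structure in the upper tail of
subgraph counts, and~\cite{BE} for random graphs with prescribed balls. The clusters in these
results on triangles are almost complete. Ours have density $p<1$, which results from a balance
between the number of shadows and the number of ways to fill a shadow with triples.

Parzanchevski~\cite{Par} asked for a model of random regular complexes, and whether such
complexes are expanders. The search for random sparse high-dimensional expanders is also
highlighted by Lubotzky~\cite{Lub} and by Chapman, Linial and Peled~\cite{CLP}. There are positive
results when the shadow is complete~\cite{LLR}, and for random geometric complexes of polynomial
degree~\cite{LMSY}. Corollary~\ref{expander} shows that the uniform model fails, even when the
degree is allowed to be almost linear.

\subsection{Notation, some tools and a plan of the proof}

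For a graph $G$ we write $|G|$ for the number of edges and $N(v)$ for the neighbourhood of $v$.
The \emph{codegree} $c_f$ of a pair $f=uv$ is $|N(u)\cap N(v)|$. A \emph{$\lambda$-decomposition}
of $G$ is a set of distinct triangles of $G$ which covers each edge exactly $\lambda$ times.
Logarithms are natural.

The lower bounds use three known results.

\begin{theorem}[{\cite[Theorem 1.1]{BGlin}}]\label{linear}
Fix $r\geq3$. If $k\geq 1$, $k^4=o(n)$ and $r$ divides $kn$, then the number of $k$-regular linear
$r$-uniform hypergraphs on $\{1,\ldots,n\}$ is
\[ \frac{(kn)!}{(kn/r)!\,(r!)^{kn/r}\,(k!)^n}\,\exp\bigl(O(k^2)\bigr).\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.1]{Kee}}]\label{keevash}
There is a constant $c_0>0$ such that the following holds for large $N$. Let $R$ be a graph on
$N$ vertices with density $q>N^{-10^{-7}}$, with even degrees, and with $|R|$ divisible by $3$.
Suppose that all degrees are $(1\pm c)qN$ and all codegrees are $(1\pm c)q^2N$, where
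$c<c_0q^{10^6}$. Then the edges of $R$ can be partitioned into triangles.
\end{theorem}

The third is the counting theorem of Glock, Joos, Kim, K\"uhn and Lichev~\cite{GJKKL}, in the
special case where there are no conflicts. See also~\cite{BB}.

\begin{theorem}\label{nibble}
There is a constant $\gamma\in(0,1/4)$ with the following property. Let $J$ be a linear 3-uniform
hypergraph on $T\leq\Delta^3$ vertices with all degrees $(1\pm\Delta^{-1/4})\Delta$, where
$\Delta\to\infty$. Then $J$ has at least $\bigl((1-o(1))\Delta/\ee^2\bigr)^{T/3}$ matchings which
leave at most $\Delta^{-\gamma}T$ vertices uncovered.
\end{theorem}

Our first lemma is proved by the entropy method of Radhakrishnan~\cite{Rad} and of Linial and
Luria~\cite{LL}. Let
\[ W(c)=\frac{1}{\lambda!}\left(\frac{\lambda^2c}{\ee^2}\right)^{\mu}
        \exp\bigl(\pi\mu\sqrt{\lambda/c}\,\bigr).\]

\begin{lemma}\label{entropy}
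A graph $G$ in which every edge lies in a triangle has at most $\prod_{e\in G}W(c_e)$
$\lambda$-decompositions.
\end{lemma}

\begin{proof}
Give each edge $\lambda$ \emph{slots}. Label a decomposition by assigning to each triangle one
slot on each of its edges, using every slot once. This can be done in $(\lambda!)^{|G|}$ ways.
Choose a labelled decomposition uniformly at random, and give the slots independent uniform
weights in $[0,1]$. In order of decreasing weight, reveal the labelled triangle which contains
each slot.

Consider a slot $s$ on the edge $e$, with weight $y$, and condition on the decomposition. With
probability $y^2$ the triangle of $s$ is still unknown when $s$ is reached. Condition on this too.
Of the $\lambda^2c_e$ labelled triangles through $s$, exactly $\lambda^3$ lie on triangles of the
decomposition. Each of the others meets two further labelled triangles of the decomposition, and
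remains possible only if both are unrevealed, which has probability $y^6$. By the chain rule and
Jensen's inequality, $s$ contributes at most
\[ \int_0^1y^2\log(\lambda^3+\lambda^2c_ey^6)\,dy
   \leq\tfrac13\Bigl(\log(\lambda^2c_e)-2+\pi\sqrt{\lambda/c_e}\,\Bigr)\]
to the entropy. Here we put $x=y^3$ and used $\int_0^\infty\log(1+a/x^2)\,dx=\pi\sqrt a$. Sum over
the slots and divide by the number of labellings.
\end{proof}

The next lemma recognises a shattered graph from its codegrees.

\begin{lemma}\label{clusters}
Suppose that $d\to\infty$, and let $G$ have $n$ vertices, maximum degree at most $d$ and
$(1-o(1))m$ edges. For some $\varepsilon=o(1)$, call a pair \emph{typical} if its codegree is
within $\varepsilon d$ of $pd$. Suppose that all but $o(m)$ edges are typical, and that the ends of
all but $o(md)$ paths of length two form a typical pair. Then there are disjoint vertex sets, each
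of order $(1+o(1))d/p$, such that all but $o(m)$ edges lie inside one of these sets.
\end{lemma}

\begin{proof}
Let $S_u$ be the set of $v$ such that $uv$ is typical. Call $u$ \emph{good} if
\begin{enumerate}
\item[(a)] at least $(1-\varepsilon)d$ neighbours of $u$ lie in $S_u$,
\item[(b)] at least $(1-\varepsilon)d^2$ paths $uwv$ have $v\in S_u$, and
\item[(c)] at least $(1-\varepsilon)d^2$ ordered pairs of neighbours of $u$ are typical.
\end{enumerate}
By Markov's inequality we may increase $\varepsilon=o(1)$ so that all but $\varepsilon n$ vertices
are good. Every vertex has $|S_u|\leq d/(p-\varepsilon)$, and (b) gives
$|S_u|=(1+O(\varepsilon))d/p$ when $u$ is good.

Suppose that $u$ and $u'\in S_u$ are good, and let $T=N(u)\cap N(u')$. By (b), at least
$|T|d-2\varepsilon d^2$ ordered edges go from $T$ to $S_u\cap S_{u'}$. By (c),
\[ \sum_v|N(v)\cap T|^2=\sum_{w,w'\in T}|N(w)\cap N(w')|
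   \leq(p+\varepsilon)d\,|T|^2+\varepsilon d^3.\]
Since $|T|\geq(p-\varepsilon)d$, the Cauchy--Schwarz inequality gives
$|S_u\cap S_{u'}|\geq(1-O(\varepsilon))d/p$. Therefore
\begin{equation}\label{same}
 |S_u\,\triangle\,S_{u'}|=O(\varepsilon d).
\end{equation}

Let $S_u^*$ be the set of good vertices in $S_u$. Call a good vertex $u$ \emph{very good} if
$|S_u\setminus S_u^*|\leq\sqrt\varepsilon\,d$. Double counting shows that all but
$O(\sqrt\varepsilon\,n)$ vertices are very good. Choose a maximal collection of very good
vertices $u$ whose sets $S^*_u$ are disjoint. By (a) and \eqref{same}, each vertex of a chosen set
has $(1-o(1))d$ neighbours in that set.

For any very good $u'$, the set $S^*_{u'}$ meets a chosen set $S^*_u$. By (a) and two applications
of \eqref{same}, $u'$ has $(1-o(1))d$ neighbours in $S_u^*$. As the degrees are at most $d$, the
chosen sets cover $(1-o(1))n$ vertices, and the lemma follows.
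\end{proof}

In Section~\ref{s:constructions} we construct enough hypergraphs of each of the two kinds. In
Section~\ref{s:encoding} we bound the sum of $\prod_eW(c_e)$ over all shadows, by revealing the
shadow in a random order and predicting each edge from the common neighbours seen so far.

\section{The constructions}\label{s:constructions}

We first count the ways to build one cluster. The completion step below follows the usual
pattern of a reserved random graph and a greedy cover, as in~\cite{Kee}.

\begin{lemma}\label{block}
Let $\lambda\geq4$. If $d\to\infty$, $N=(1+o(1))d/p$ and $(N,d)$ is admissible, then
$|\mathcal{H}_\lambda(N,d)|\geq Y^{Nd/2}\exp(-o(N^2))$.
\end{lemma}

\begin{proof}
Write $m'=Nd/2$ and $p_0=(d-2N^{2/3})/N$. A binomial random graph $G_0$ with edge probability
$p_0$ a.a.s.\ has all degrees $p_0N\pm N^{0.6}$, all codegrees $p_0^2N\pm N^{0.6}$, and density
$p+o(1)$ on every set of at least $\sqrt N$ vertices. Since $\log(1-p)=-\mu p$, the number of
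graphs with these properties is at least
\begin{equation}\label{graphs}
 \bigl(p^{-p}(1-p)^{-(1-p)}\bigr)^{N^2/2}\,\ee^{-o(N^2)}
   =\bigl(\ee^{\mu(1-p)}/p\bigr)^{m'}\,\ee^{-o(N^2)}.
\end{equation}
Fix one of them.

\medskip
\emph{Making the graph regular.}
Each vertex of $G_0$ has degree between $d-3N^{2/3}$ and $d-N^{2/3}$. Let $F$ be a largest set of
non-edges such that $G=G_0\cup F$ has maximum degree at most $d$. We claim that $G$ is
$d$-regular. The vertices of degree less than $d$ form a clique in $G$, so there are $o(N)$ of
them. If there are any then, as $Nd$ is even, we can choose two such vertices $u,v$, allowing
$u=v$ if its degree is at most $d-2$.

There are $\Omega(N)$ non-neighbours $x$ of $u$ with degree $d$. Their neighbours in $F$ form a set
$A$ of size $\Omega(N)$. For each $x'\in A$ fix one such $x$ with $xx'\in F$. Define $B$, $y'$ and
$y$ from $v$ in the same way. There are $\Omega(N^2)$ non-edges $x'y'$ of $G$ between $A$ and $B$,
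and for all but $o(N^2)$ of them the vertices $x,x',y',y$ are distinct and differ from $u,v$.
Replacing $xx'$ and $yy'$ by $ux$, $x'y'$ and $vy$ enlarges $F$. This proves the claim.

\medskip
\emph{Covering most of the slots.}
Give each edge of $G$ its $\lambda$ slots, and let $\rho=N^{-10^{-7}\gamma}$. Place each edge of
$G_0$ in a graph $R$ independently with probability $\rho$, and \emph{reserve} the last slot of
each edge of $R$. Put $\rho_0=1-\rho$ and $\rho_1=\rho(1-1/\lambda)$.

We define a linear hypergraph $J$ on the unreserved slots of $G_0$. Each triangle of $G_0$ chooses
one of the $\lambda$ slots on each of its edges, uniformly and independently. These three slots
form a hyperedge of $J$, unless the triangle is discarded. It is discarded if it chose a reserved
slot or has all its edges in $R$. If it has no edge in $R$ then it is discarded with probability
$(\rho_1/\rho_0)^2$.

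Take an unreserved slot on an edge $e$. Whether or not $e\in R$, the triangles on $e$ give
hyperedges through this slot independently, each with probability
$(\rho_0^2+2\rho_0\rho_1)/\lambda$. By Chernoff's inequality, with probability at least $1/2$ all
of the following hold:
\begin{itemize}
\item all degrees of $J$ are $(1\pm N^{-1/3})\Delta$, for some $\Delta=(1+o(1))pd/\lambda$;
\item $R$ has degrees $(1\pm N^{-1/3})\rho p_0N$ and codegrees $(1\pm N^{-1/3})(\rho p_0)^2N$;
\item every set $U$ of at least $\sqrt N$ vertices spans at least $p\rho|U|^2/4$ edges of $R$.
\end{itemize}
In this event $J$ has $\lambda m'-O(\rho N^2)$ vertices. By Theorem~\ref{nibble} it has at least
\begin{equation}\label{matchings}
 \bigl(pd/(\lambda\ee^2)\bigr)^{\mu m'}\,\ee^{-o(N^2)}
\end{equation}
matchings which miss $O(N^{2-\gamma})$ vertices. Each is a set $P$ of distinct triangles of $G_0$.

\medskip
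\emph{Completing the decomposition.}
Fix such a set $P$. Call a slot of $G$ \emph{open} if it is neither covered nor reserved. There
are $O(N^{2-\gamma})$ open slots. Let $D=N^{1-\gamma/4}$, so that only $O(N^{1-3\gamma/4})$ vertices
meet $D$ or more open slots. An edge of $R$ becomes \emph{spent} when we use its reserved slot.

While some vertex $v$ meets at least $D$ open slots, let $U$ be the set of their other ends. We add
a new triangle $vxy$ with $x,y\in U$, using two open slots and an unspent edge $xy$ of $R$. To see
that this is possible, note that every vertex $x$ meets $O(N^{1-3\gamma/4})$ spent edges, because
each of them used up an open slot from $x$ to one of the vertices $v$. Also, at most $\lambda|U|$
pairs in $U$ already form a chosen triangle with $v$. Since $|U|\geq D/\lambda$, these exclusions
are fewer than $p\rho|U|^2/4$.

Next cover each remaining open slot, on $uv$ say, by a new triangle $uvw$ using unspent edges $uw$
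and $vw$ of $R$. We require that $w$ has been chosen fewer than $D$ times in this role. Every vertex
meets $O(D)$ spent edges throughout, so only $O(D)=o(\rho^2N)$ choices of $w$ are excluded.

Let $R'$ be the graph of unspent edges of $R$. Its edges have been covered $\lambda-1$ times, and
the other edges of $G$ have been covered $\lambda$ times. By admissibility, $R'$ has even degrees
and $3$ divides $|R'|$. Theorem~\ref{keevash} applies to $R'$ with $q=\Theta(\rho)$ and
$c=O(N^{-\gamma/4}\rho^{-2})$. No triangle of $R'$ has been used before: those of $P$ are not
contained in $R$, and the later ones contain a spent edge. Hence $P$ extends to an element of
$\mathcal{H}_\lambda(N,d)$ with shadow $G$ by adding $O(\rho N^2)$ triples.

\medskip
\emph{Counting.}
A fixed set $P$ with such an extension covers all but $o(N^2)$ edges $\lambda$ times. So it gives a
matching of $J$ with probability at most $(\lambda!/\lambda^\lambda)^{m'-o(N^2)}$. Comparing with
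\eqref{matchings}, the number of such sets $P$ is at least
\[ \bigl((\lambda^2pd/\ee^2)^\mu/\lambda!\bigr)^{m'}\,\ee^{-o(N^2)}.\]
Each element of $\mathcal{H}_\lambda(N,d)$ arises from $\ee^{o(N^2)}$ pairs $(G_0,P)$, as these are
obtained by deleting $o(N^2)$ edges and triples. Multiplying by \eqref{graphs} gives the result.
\end{proof}

\begin{lemma}\label{lower}
Let $\lambda\geq4$. There is a constant $d_0$ such that the following hold.
\begin{enumerate}
\item[\emph{(i)}] If $d\to\infty$ and $d=o(n)$ then $|\Hnd|\geq Y^m\exp(-o(m))$.
\item[\emph{(ii)}] If $d_0\leq d\leq n^{1/5}$ then $|\Hnd|\geq X^m\exp(-O(n\log n))$, where the
implicit constant depends only on $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Split the vertices into $\lfloor np/d\rfloor$ blocks, as equally as possible subject to all
but one having order divisible by $6$. Each block is admissible, so Lemma~\ref{block} applies to
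it. The same construction shows that there is a constant $d_1$ such that
$\mathcal{H}_\lambda(n,d')$ is nonempty for each fixed $d'\geq d_1$ and all large admissible $n$.

(ii) Let $d'$ be the least integer with $d'\geq d_1$ and
$d'\equiv d \pmod{6(\lambda+1)(\lambda+2)}$. Take $d_0$ larger than all possible values of $d'$.
The pair $(n,d')$ is admissible, so we may fix $H'\in\mathcal{H}_\lambda(n,d')$. Put
$k=(d-d')/(\lambda+1)$, a positive multiple of $\lambda+2$. By Theorem~\ref{linear} and Stirling's
formula, there are $X^m\exp(O(n\log n))$ linear $(\lambda+2)$-uniform $k$-regular hypergraphs.
Placing a complete triple system on each hyperedge maps them injectively into
$\mathcal{H}_\lambda(n,d-d')$.

Two graphs on $n$ vertices whose maximum degrees have product less than $n/2$ can be placed
edge-disjointly~\cite{SS}. So to each of these triple systems we can add a relabelled copy of $H'$
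with a disjoint shadow. The result lies in $\Hnd$, and no result is obtained more than $n!$ times.
\end{proof}

\section{The encoding}\label{s:encoding}

Let $\mathcal{G}$ be the set of graphs on $\{1,\ldots,n\}$ with maximum degree at most $d$ in which
every edge has codegree at least $\lambda$. Fix constants $\eta\in(0,p/4)$, $\xi\in(0,1/3]$ and
$\delta\in(0,1)$. Error terms concerning single edges may depend on these constants. Define
\[ \varphi(y)=\begin{cases}\mu y&\text{if $|y-p|\leq\eta$,}\\
                (\mu-\xi)y&\text{otherwise,}\end{cases}\]
so that $\varphi(y)\geq y$ for $y\geq 0$.

Give the vertices independent uniform times $t_v\in(0,1)$, and say that $u$ \emph{precedes} $v$ if
$t_u<t_v$. List all pairs of vertices in order of their earlier vertex, breaking ties by the later
vertex. Given a graph $G$ and a pair $f=uv$ with $t_u<t_v$, let $j_f$ be the number of common
neighbours of $u$ and $v$ which precede $u$, and put $y_f=j_f/(t_ud)$. We say that
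\begin{itemize}
\item $f$ is \emph{close} if its ends are joined by a path of three edges, all listed before $f$;
\item $f$ is \emph{cheap} if two of these $j_f$ common neighbours form an edge of codegree at most
$4\lambda$.
\end{itemize}
Let
\[ x_f=\varphi(y_f)+\delta\Bigl(\frac dn+\frac{\mathbf{1}[f\text{ is close}]}{d^2}
        +\mathbf{1}[f\text{ is cheap}]\Bigr).\]
This depends only on the times and on the pairs listed before $f$. Given the earlier time $t$ of
$f$, the variable $j_f$ is binomial with parameters $c_f$ and $t$. In particular
$\E y_f=c_f/d$. By symmetry, $\Prob(j_f=0)=2/(c_f+2)$.

Define the \emph{cost} of an edge $e$ of $G\in\mathcal{G}$ by
\[ V_e=\log W(c_e)+\mu-\E\log(\ee^{x_e}-1).\]
If $d\geq\log^2n$, let $z(G)$ be the sum of $c_f/d$ over all pairs $f$ with $|c_f-pd|>2\eta d$.
Otherwise put $z(G)=0$.

\begin{lemma}\label{kraft}
For large $n$ and every nonempty $\mathcal{A}\subseteq\mathcal{G}$,
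\[ \sum_{G\in\mathcal{A}}\,\prod_{e\in G}W(c_e)\leq\max_{G\in\mathcal{A}}\,
   \exp\Bigl(\,\sum_{e\in G}V_e-\tfrac12\xi\,z(G)+9\lambda^2\delta m\Bigr).\]
\end{lemma}

\begin{proof}
For fixed times, generate a graph by going through the list and including each pair $f$ with
probability $1-\ee^{-x_f}$. The probability of obtaining $G$ is
$\exp(-\sum_fx_f)\prod_{e\in G}(\ee^{x_e}-1)$. These probabilities sum to 1, so Jensen's
inequality gives
\[ \sum_{G\in\mathcal{A}}\exp\Bigl(\,\sum_{e\in G}\E\log(\ee^{x_e}-1)-\sum_f\E x_f\Bigr)\leq1.\]
It is therefore enough to prove that
\begin{equation}\label{mass}
 \sum_f\E x_f\leq\mu|G|-\tfrac12\xi\,z(G)+9\lambda^2\delta m.
\end{equation}

At most $d^2|G|$ pairs are close and at most $8\lambda^2|G|$ are cheap, so the terms involving
$\delta$ total at most $9\lambda^2\delta m$. Counting paths of length two gives
$\sum_f\E y_f=\sum_fc_f/d\leq|G|$.

Finally, let $f$ be a pair contributing to $z(G)$, and put $q=c_f/d$. We claim that
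$\E\bigl[y_f\,\mathbf{1}[\,|y_f-p|>\eta\,]\bigr]\geq q/2$. If $q\leq p/16$ then $y_f\leq p/2$
whenever the earlier time $t$ is at least $1/8$. This event has probability more than $1/2$, and
$\E(y_f\mid t)=q$. If $q>p/16$ then $c_f\to\infty$, so $y_f/q\to1$ in probability. The claim holds
in both cases, and \eqref{mass} follows.
\end{proof}

Call an edge \emph{heavy} if its codegree is at least $\log^2n$, and \emph{light} otherwise. The
constant $p$ arises from the heavy edges.

\begin{lemma}\label{heavy}
Given $\eta$, we can choose $\xi$, independently of $\delta$, so that uniformly over heavy edges
$V_e\leq\log Y+o(1)$, and $V_e\leq\log Y-\xi+o(1)$ if $|c_e-pd|>\eta d/2$.
\end{lemma}

\begin{proof}
Put $c=c_e$ and $q=c/d\leq1$. Let $t$ be the earlier time of $e$ and write $\zeta=j_e/(tc)$, so
that $y_e=q\zeta$ and $\zeta\to1$ in probability. We bound the expectation of
$Z=\log\bigl((\ee^{x_e}-1)/q\bigr)$ from below.

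Always $Z\geq\log(\delta d/n)$, so the event $j_e=0$, which has probability $2/(c+2)$, contributes
at least $-o(1)$. If $j_e\geq1$ then $Z\geq\log\zeta$. Moreover
\[ \E\bigl[\zeta^{-1}\mathbf{1}[j_e\geq1]\bigr]\leq\E\bigl[2tc/(j_e+1)\bigr]\leq2,\]
so on this event the negative part of $Z$ has bounded second moment. It follows that
\[ \E\log(\ee^{x_e}-1)\geq\log(\ee^{\nu q}-1)-o(1)\]
uniformly in $q$, where $\nu=\mu$ if $|q-p|\leq\eta/2$, and $\nu=\mu-\xi$ otherwise. Changing $\nu$
from $\mu$ to $\mu-\xi$ lowers the right hand side by at most $2\xi$.

Let $g(q)=\mu\log q-\log(\ee^{\mu q}-1)$. Then $g'(q)$ has the same sign as $1-\ee^{-\mu q}-q$, so
$g$ increases up to $p$ and decreases afterwards. Its maximum is $g(p)=(\mu-1)\log p-\mu p$, and hence
\[ \log W(c)+\mu-\log(\ee^{\mu q}-1)=\log Y+g(q)-g(p)+o(1).\]
Now choose $\xi$ so that $g(p)-g(q)\geq3\xi$ whenever $|q-p|\geq\eta/2$.
\end{proof}

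An \emph{isolated clique} of a graph is a complete subgraph on $\lambda+2$ vertices all of whose
edges have codegree $\lambda$. Write $\Lambda=\log\max\{X,Y\}$. We next show that, in the absence
of isolated cliques, the light edges are on average much less productive than either construction
of Section~\ref{s:constructions}.

\begin{lemma}\label{light}
Suppose that $\lambda\geq10^6$ and $d=o(n)$, or that \eqref{range} holds. There is a constant
$\kappa>0$, independent of $\eta$, $\xi$ and $\delta$, such that the following holds for large
$n$. If $G\in\mathcal{G}$ has no isolated clique and has $m_1$ light edges, then their costs sum to
at most $m_1(\Lambda-\kappa\log n)$.
\end{lemma}

\begin{proof}
Let $L=\log(n/d)$, and let $e$ be a light edge with codegree $c$. Then
$\log W(c)=O(\log\log n)$. Also $\ee^{x_e}-1\geq x_e$, and $x_e$ is at least
\begin{equation}\label{cases}
 \delta d/n\text{ always},\quad \delta/d^2\text{ if $e$ is close},\quad
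 1/d\text{ if $j_e\geq1$},\quad \delta\text{ if $e$ is cheap}.
\end{equation}

First assume \eqref{range}. The first and third bounds give
\[ V_e\leq\frac{2L+c\log d}{c+2}+O(\log\log n).\]
The main term lies between $\log d$ and $(2L+\lambda\log d)/(\lambda+2)$. By \eqref{range}, both
are at most $\mu\log d-\Omega(\log n)$. Since $\log Y=\mu\log d+O(1)$, we are done in this case.

From now on let $\lambda\geq10^6$, and put $\pi_1=\lambda/b$. The definitions of $X$ and $Y$ give
\begin{equation}\label{Lambda}
 \frac{2L}{\lambda+2}+\pi_1\log d\leq\Lambda+O(1),\qquad
 \max\{\log d,\,\theta\log n\}\leq\frac\Lambda\mu+O(1).
\end{equation}
Define $\sigma_e\in[0,1]$ and $\beta_e$ by
\[ \Prob(j_e=0,\ e\text{ is not close})=\frac{2(1-\sigma_e)}{\lambda+2},\qquad
   \Prob(j_e\geq1,\ e\text{ is not cheap})=\beta_e.\]
Then $\Prob(j_e=0,\ e\text{ is close})\leq2\sigma_e/(\lambda+2)$. By \eqref{cases} and
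\eqref{Lambda},
\begin{align*}
 V_e&\leq\frac{2(1-\sigma_e)L}{\lambda+2}
       +\Bigl(\frac{4\sigma_e}{\lambda+2}+\beta_e\Bigr)\log d+O(\log\log n)\\
    &\leq\Lambda+\frac\Lambda\mu\,(r_e-s_e)+O(\log\log n),
\end{align*}
where $r_e=\max\{\beta_e-\pi_1,0\}\leq 1$ and $s_e=\lambda\sigma_e/4$. Here we used
$\mu-\pi_1-4/(\lambda+2)\geq\lambda/4$. By \eqref{Lambda} again, it suffices to prove that
\begin{equation}\label{goal}
 \sum_{e\text{ light}}(r_e-s_e)\leq-\frac{m_1}{200(\lambda+1)}.
\end{equation}

For $e=uv$ let $C_e=N(u)\cap N(v)$ and $K_e=C_e\cup\{u,v\}$. Let $\ell_e$ be the maximum, over
$x\in\{u,v\}$ and $w\in C_e$, of the number of common neighbours of $x$ and $w$ outside $K_e$.
The \emph{defect} of $e$ is $a_e=c_e-\lambda+\ell_e$. We first show that
\begin{equation}\label{saving}
 s_e\geq\min\{a_e,\lambda\}/50.
\end{equation}
Say that $\ell=\ell_e$ is attained by $u$ and $w$. Consider the event that $v$ is the first vertex
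of $K_e$, that $w$ precedes $u$, and that one of the $\ell$ outside common neighbours, $x$ say,
precedes $v$. Then $j_e=0$, and the path $uxwv$ makes $e$ close. This event has probability
$\ell/\bigl(2(c+2)(\ell+c+2)\bigr)$, so
\[ 1-\sigma_e\leq\frac{\lambda+2}{c+2}\Bigl(1-\frac{\ell}{4(\ell+c+2)}\Bigr).\]
Hence $\sigma_e\geq\max\{c-\lambda,\,\ell/4\}/(a_e+\lambda+2)\geq a_e/\bigl(5(a_e+\lambda+2)\bigr)$,
which implies \eqref{saving}.

Now give each light edge $e$ the charge $r_e$, and redistribute the charges according to the defect.

\medskip
(I) If $a_e\geq200$ then $e$ keeps its charge, which is at most $1\leq s_e/4$.

\medskip
(II) Suppose that $1\leq a_e<200$, and fix an end $u$ of $e$. For $w\in C_e$ we have
$c_{uw}\leq c_e+\ell_e<2\lambda$. Also $u$ and $w$ have at least $\lambda-\ell_e-1$ common
neighbours in $C_e$, so $w$ is adjacent to all but at most $a_e$ of the other vertices of $C_e$.
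Call $w$ \emph{bad} if it has a neighbour $w'\in C_e$ with $c_{ww'}>4\lambda$. In that case
$w'\in C_{uw}$ and $\ell_{uw}\geq4\lambda-c_{uw}>\lambda$, so $s_{uw}\geq\lambda/50$.

If at least $\lambda/2$ vertices $w$ are bad, share the charge of $e$ equally among the
corresponding edges $uw$. Such an edge is light and lies in a triangle with fewer than $4\lambda$
other edges. So it receives a total of at most $8\leq s_{uw}/4$ in this way.

Otherwise, at least $\lambda/2$ vertices of $C_e$ are not bad. Any 201 of them include two which
are adjacent, and that edge has codegree at most $4\lambda$. So if $e$ is not cheap, at most 200 of
them precede both ends of $e$. For each $i$, the probability that exactly $i$ of them do so is at
most $4/\lambda$. Hence $r_e\leq804/\lambda\leq s_e/4$, and $e$ keeps its charge.

\medskip
(III) Suppose that $a_e=0$. Then $K=K_e$ has $\lambda+2$ vertices, and every edge of $K$ which meets
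$e$ has all of its common neighbours in $K$. There are at least $\lambda$ of these, so $K$ is
complete. Let $U$ be the set of vertices of $K$ at which all edges of $K$ have codegree $\lambda$.
The edges $f$ with $a_f=0$ and $K_f=K$ are precisely the pairs in $U$, and $U\neq K$ because there
is no isolated clique.

For a pair $f$ in $U$ we have $\Prob(j_f=1)=\pi_1$. If $j_f\geq2$ and $f$ is not cheap, then no
vertex of $U$ precedes both ends of $f$. Thus $f$ contains the first vertex of $U$, and the first
vertex of $K$ is outside $U$. These two events are independent, so
\[ r_f\leq\frac2{|U|}\cdot\frac{|K\setminus U|}{\lambda+2}.\]
The total charge of the pairs in $U$ is therefore at most $|U|\,|K\setminus U|/\lambda$. Share it
equally among the edges $h$ between $U$ and $K\setminus U$. Each of these has codegree $\lambda$,
positive defect and $K_h=K$. So it receives at most $1/\lambda\leq s_h/4$, and from one set $K$
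only. Note also that the pairs in $U$ are at most $\lambda$ times as numerous as these edges $h$.

\medskip
At the end, edges of defect zero have no charge, and every other light edge $e$ has charge at most
$3s_e/4$. There are at least $m_1/(\lambda+1)$ edges of the second kind, each with $s_e\geq1/50$.
This proves \eqref{goal}.
\end{proof}

We now put these estimates together. Given $H\in\Hnd$, delete the edges of all isolated cliques
from its shadow and call the resulting graph $G'$. Let $m_0$ be the number of deleted edges, and let
$m_1$ and $m_2$ be the numbers of light and heavy edges of $G'$. Let $m_3$ be the number of heavy
edges of $G'$ with $|c_e-pd|>\eta d/2$, and put $z=z(G')$.

\begin{lemma}\label{upper}
Assume the conditions of Lemma~\ref{light}, fix $\eta$, and choose $\xi$ by Lemma~\ref{heavy}. The
number of $H\in\Hnd$ with given values of $m_0,m_1,m_2,m_3$ and $z$ is at most
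\[ X^{m_0}\,Y^{m_2}\,\Bigl(\frac m{m_0}\Bigr)^{m_0/b}
   \exp\Bigl(m_1(\Lambda-\kappa\log n)-\xi\bigl(m_3+\tfrac12z\bigr)+o(m)\Bigr),\]
uniformly in these values. The third factor is read as $1$ when $m_0=0$.
\end{lemma}

\begin{proof}
Any triangle which uses an edge of an isolated clique lies inside that clique, and must be a triple
of $H$. Hence the isolated cliques are edge-disjoint, and deleting them does not alter the
codegrees of the other edges. So $G'\in\mathcal{G}$ and $G'$ has no isolated clique. Furthermore,
$H$ is determined by the cliques, the graph $G'$ and a $\lambda$-decomposition of $G'$.

With $B=m_0/b$, the number of choices for the cliques is at most
\[ \frac1{B!}\binom n{\lambda+2}^{B}
   \leq\Bigl(\frac{\ee\,n^{\lambda+2}}{(\lambda+2)!\,B}\Bigr)^B
   =X^{m_0}\Bigl(\frac m{m_0}\Bigr)^{m_0/b}.\]
The other choices are bounded by Lemmas~\ref{entropy} and~\ref{kraft}, with the costs estimated by
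Lemmas~\ref{heavy} and~\ref{light}. This gives the stated bound with an extra term
$9\lambda^2\delta m$ in the exponent, and $\delta>0$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main}, \ref{structure} and~\ref{small}]
The lower bounds are in Lemma~\ref{lower}. The parameters in Lemma~\ref{upper} take only
polynomially many values, so summing over them affects only the $o(m)$ term. This gives the upper
bound when $d=\Theta(n^\theta)$, since then $X=\Theta(Y)$.

Suppose that $Y/X\to\infty$. This covers both $d/n^\theta\to\infty$ and \eqref{range}. Then
$\Lambda=\log Y$ and $(X/Y)^{m_0}(m/m_0)^{m_0/b}\leq\exp(-m_0+o(m))$. So the bound in
Lemma~\ref{upper} is at most
\begin{equation}\label{dense}
 Y^m\exp\Bigl(-m_0-m_1-\xi\bigl(m_3+\tfrac12z\bigr)+o(m)\Bigr).
\end{equation}
Therefore $|\Hnd|=Y^m\exp(o(m))$. Comparing \eqref{dense} with Lemma~\ref{lower}(i), for each fixed
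$\eta$ we a.a.s.\ have $m_0+m_1+m_3+z\leq\eta m$. Letting $\eta$ tend to zero slowly, $G'$
a.a.s.\ satisfies the hypotheses of Lemma~\ref{clusters}. Each edge of the shadow lies in $\lambda$
triples, so $H$ is a.a.s.\ shattered.

Now suppose that $\lambda\geq10^6$ and $d/n^\theta\to0$, so that $\Lambda=\log X$ and
$X/Y\to\infty$. Since $(m_0/b)\log(m/m_0)\leq m-m_0$, the bound in Lemma~\ref{upper} is at most
\[ X^m\exp\bigl(-(m-m_0)\,\omega+o(m)\bigr),\quad\text{where }\
   \omega=\min\{\kappa\log n,\,\log(X/Y)\}-1\to\infty.\]
This proves the remaining upper bound. If $d\leq n^{\theta/2}$ then $\omega=\Omega(\log n)$, and
otherwise $n\log n=o(m)$. In either case, comparison with Lemma~\ref{lower}(ii) shows that a.a.s.\
$m-m_0=o(m)+O(n)$, with an implicit constant depending only on $\lambda$. This is
Theorem~\ref{structure}(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{expander}]
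An isolated clique gives a component of order $\lambda+1$ in the link of each of its vertices. As
we may take $d>\lambda+1$, a triple system with connected links has $m_0=0$. By passing to
subsequences, we may assume that $X/Y\to\infty$ or that $X=O(Y)$.

In the first case we have just shown that a.a.s.\ $m_0>0$, provided that $d_0$ is large enough. In
the second case $\Lambda=\log Y+O(1)$, so \eqref{dense} still holds when $m_0=0$. By
Lemma~\ref{lower}(i) and Lemma~\ref{clusters}, a.a.s.\ $H$ is shattered or has $m_0>0$. If $H$ is
shattered then its clusters have order $o(n)$. They can therefore be distributed between two parts
of order at least $n/3$, with only $o(m)$ edges of the shadow crossing.
\end{proof}

\end{document}
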